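# Integrals of Borcherds forms via positivity

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be the Shimura variety attached to a rational quadratic space $(V,Q)$ of signature $(n,2)$, $n\ge1$, and a compact open subgroup $K\subset \mathrm{GSpin}(V)(\mathbb A_f)$. It carries an invariant $(1,1)$-form $\Omega$, the negative of a Kähler form. It also carries special divisors $Z(m,\varphi)$, indexed by rational $m>0$ and Schwartz functions $\varphi\in S(V(\mathbb A_f))^K$. Put
$$\mathrm{vol}(X)=\int_X\Omega^n,\qquad \deg Z=\int_Z\Omega^{n-1},\qquad \mathrm{Av}(F)=\frac1{\mathrm{vol}(X)}\int_XF\,\Omega^n.\tag{0.1}$$
Let $M\subset V$ be an even lattice with dual $M^\sharp$, and let $\varphi_\mu$ be the characteristic function of $\mu+M\otimes\hat{\mathbb Z}$. Consider a $K$-invariant weakly holomorphic modular form
$$f=\sum_{\mu\in M^\sharp/M}f_\mu\,\varphi_\mu,\qquad f_\mu(\tau)=\sum_m c_\mu(m)\,q^m,\qquad c_\mu(m)\in\mathbb Z\ \text{ for } m\le0,\tag{0.2}$$
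of weight $1-\frac n2$ for the Weil representation. Here $\tau=u+iv$ and $q^m=e^{2\pi im\tau}$. Borcherds [1] associates to $f$ a meromorphic modular form $\Psi(f)$ on $X$ of weight $c_0(0)/2$.

Kudla [10] expressed both the degrees of the $Z(m,\varphi)$ and the average of $\log\|\Psi(f)\|^2$ through an Eisenstein series $E(\tau,s;\varphi)$ of weight $\frac n2+1$. Write its expansion at $s_0=\frac n2$ as
$$E(\tau,s;\varphi)=\sum_m\big(a_\varphi(m)+b_\varphi(m,v)(s-s_0)+\cdots\big)\,q^m.\tag{0.3}$$
As in [10], we assume throughout that the Witt index of $V$ is less than $n$. This excludes only the isotropic ternary spaces and the split quaternary space. The purpose of this note is to give a short proof of Main Theorem 2.12 of [10], which consists of the following two statements.

**Theorem I.** *For $\varphi\in S(V(\mathbb A_f))^K$,*
$$E(\tau,s_0;\varphi)=\varphi(0)+\mathrm{vol}(X)^{-1}\sum_{m>0}\deg Z(m,\varphi)\,q^m.$$

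**Theorem II.** *For $\varphi\in S(V(\mathbb A_f))$ and $m>0$, the limit $\kappa_\varphi(m)=\lim_{v\to\infty}b_\varphi(m,v)$ exists. Put $\kappa_\varphi(0)=\frac12C_0\,\varphi(0)$, where $C_0=\log2\pi+\Gamma'(1)$. For $f$ as in (0.2), the function $\log\|\Psi(f)\|^2$ is integrable on $X$, and*
$$\mathrm{div}\,\Psi(f)^2=\sum_\mu\sum_{m>0}c_\mu(-m)\,Z(m,\varphi_\mu),\tag{0.4}$$
$$-\mathrm{vol}(X)\,c_0(0)=\sum_\mu\sum_{m>0}c_\mu(-m)\deg Z(m,\varphi_\mu),\tag{0.5}$$
$$\kappa(\Psi(f)):=-\mathrm{Av}\big(\log\|\Psi(f)\|^2\big)=\sum_\mu\sum_{m\ge0}c_\mu(-m)\,\kappa_{\varphi_\mu}(m).\tag{0.6}$$

Formula (0.4) is part of Borcherds' construction of $\Psi(f)$, and is taken from [1] here as it is in [10].

Kudla's proof of (0.6) averages the theta kernel over $X$, then applies the Siegel–Weil formula and Stokes' theorem. Most of the work lies in exchanging this average with Borcherds' regularized integral. Vectors of positive, zero and negative norm are treated separately, each in their own coordinates. One also needs bounds of Rademacher type for the $c_\mu(m)$, a bound of Siegel for volumes, and formulas for Whittaker functions. Theorem I is proved by a second argument, using the Kudla–Millson form and its Thom property; see [5] for a recent account.

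Bruinier and Howard [2] follow Kudla's method for unitary groups. A different proof, for isotropic $V$, is due to Bruinier and Kühn [3]. It writes $\log\|\Psi(f)\|^2$ in terms of automorphic Green functions with a spectral parameter, and needs their continuation, their integrability, and an integral formula of Oda and Tsuzuki [13].

We keep Kudla's idea of combining the Siegel–Weil formula with Stokes' theorem, and dispense with the other tools just listed. The point is that the Fourier coefficients of the theta kernel are *nonnegative*. Let $I(m,v)$ be the average over $X$ of the $m$-th coefficient. For $m\neq0$, the two Maass operators give
$$I=2v\,\partial_vb_\varphi(m,v),\qquad v\,\partial_vI+(s_0-4\pi mv)\,I=s_0\,a_\varphi(m).$$
Cut the regularized integral at the fixed height $v=1$. By Stokes' theorem, the lower part has average $2\sum c_\mu(-m)\,b_{\varphi_\mu}(m,1)$, and this series converges absolutely by Parseval's formula. By Tonelli's theorem and the first equation, the same series controls the $L^1$-norm of the upper part. When the two parts are added, the series cancels and (0.6) remains. The second equation recovers $a_\varphi(m)$ from $\lim vI(m,v)$. As $v\to\infty$ the Gaussian concentrates on $Z(m,\varphi)$, and Theorem I follows.

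Several of the identities used here have appeared before. The upper part is a combination of Kudla's Green functions [9], whose relation to truncated theta lifts is studied by Ehlen and Sankaran [6]. Garcia and Sankaran [8] integrate such Green functions, in every codimension, by applying the Siegel–Weil formula under an integral over a scaling parameter. The interpretation of the coefficients of an averaged indefinite theta series by volumes goes back to Siegel [14]. What we add is the observation that positivity and the two equations above supply both the convergence and the degree formula.

Section 1 fixes notation and states the results we quote: Borcherds' theorem, the basic analytic properties of Eisenstein series, and the convergent Siegel–Weil formula. All three are also inputs to [10], and we use no result proved there. Section 2 studies $I(m,v)$. Section 3 proves (0.6), and section 4 proves Theorem I and (0.5). Section 5 compares the adelic and geometric averages, and recalls why, for $n\ge3$, the Siegel–Weil identity itself takes only a few more lines.

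**Contents**

§1. Borcherds forms and Eisenstein series
§2. Averages of Fourier coefficients
§3. The average of the regularized integral
§4. Degrees of the special divisors
§5. On the Siegel–Weil formula

## §1. Borcherds forms and Eisenstein series

Our normalizations are those of [10]. Let $H=\mathrm{GSpin}(V)$ and $(x,x)=2Q(x)$. The space $D$ of oriented negative $2$-planes in $V(\mathbb R)$ is identified with
$$\{w\in V(\mathbb C):(w,w)=0,\ (w,\bar w)<0\}/\mathbb C^\times.$$
Modular forms are sections of powers of the tautological bundle, which has the metric $\|w\|^2=-\frac12(w,\bar w)$. For a local holomorphic frame $w$, put
$$\Omega=\tfrac i{2\pi}\,\partial\bar\partial\log\|w\|^2,\qquad \omega=-\Omega.\tag{1.1}$$
The group $K$ is assumed to contain the central subgroup $\hat{\mathbb Z}^\times$. If $D^+$ is a component of $D$, then
$$X=H(\mathbb Q)\backslash\big(D\times H(\mathbb A_f)/K\big)=\coprod_j\Gamma_j\backslash D^+.$$
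Here the $j$-th component is the image of $D^+\times\{h_j\}$, and $\Gamma_j\subset SO(V)(\mathbb Q)$ is arithmetic. With $D_x^+=\{z\in D^+:z\perp x\}$, the special divisors are
$$Z(m,\varphi)=\sum_j\ \sum_{\substack{x\in V(\mathbb Q)\bmod\Gamma_j\\Q(x)=m}}\varphi(h_j^{-1}x)\,\big[\Gamma_{j,x}\backslash D_x^+\big].\tag{1.2}$$
Multiplicities are taken in the orbifold sense, so that these divisors are compatible with pullback. Neither $\mathrm{Av}$ nor $\deg Z/\mathrm{vol}(X)$ changes when $K$ shrinks. We therefore assume that the image of $K$ in $SO(V)(\mathbb A_f)$ is neat and fixes each $\varphi_\mu$.

Let $x_z$ be the projection of $x$ to the plane $z$, and put $R(x,z)=-(x_z,x_z)\ge0$. For $m\in\mathbb Q$ and $v>0$, define a function of $(z,h)\in X$ by
$$\theta_\varphi(m,v)=\sum_{\substack{x\in V(\mathbb Q),\ x\ne0\\Q(x)=m}}\varphi(h^{-1}x)\,e^{-2\pi vR(x,z)}.\tag{1.3}$$
The Siegel theta function is
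$$\vartheta(\tau;\varphi)=v\,\varphi(0)+v\sum_m\theta_\varphi(m,v)\,q^m.\tag{1.4}$$
The span $S_M$ of the $\varphi_\mu$ carries the Weil representation of $\Gamma'=\mathrm{Mp}_2(\mathbb Z)$, and every $\varphi$ lies in some $S_M$. As a function with values in the dual space $S_M^\vee$, $\vartheta$ is modular of weight $\ell=\frac n2-1$.

Let $\mathcal F_T$ be the part $v\le T$ of the standard fundamental domain of $\mathrm{SL}_2(\mathbb Z)$. The regularized lift of $f$ is
$$\Phi(f)=\operatorname*{CT}_{\sigma=0}\ \lim_{T\to\infty}\int_{\mathcal F_T}\sum_\mu f_\mu(\tau)\,\vartheta(\tau;\varphi_\mu)\,v^{-\sigma-2}\,du\,dv,\tag{1.5}$$
where CT is the constant Laurent coefficient of the continuation from $\mathrm{Re}\,\sigma\gg0$.

**Theorem 1.1** (Borcherds [1, Theorem 13.3]). *There is a meromorphic modular form $\Psi(f)$ of weight $c_0(0)/2$, with a unitary multiplier, which satisfies (0.4). Away from the divisors occurring there,*
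$$\Phi(f)=-2\log\|\Psi(f)\|^2-c_0(0)\,C_0.$$

Let $\delta\in S_M^\vee$ be evaluation at $0$, and let $\Gamma'_\infty\subset\Gamma'$ be the preimage of the upper triangular matrices. For $r=\ell,\ \ell+2$ and $\mathrm{Re}\,s>1$, put
$$E_r(\tau,s;\cdot)=\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma'}\big(v^{(s+1-r)/2}\,\delta\big)\big|_r\gamma.\tag{1.6}$$
This is the classical form of the adelic Eisenstein series of the standard section of weight $r$ attached to $\varphi$; cf. [4, §2]. The series in (0.3) is $E=E_{\ell+2}$.

By the general theory [12], $E_r$ continues meromorphically in $s$, is smooth in $(\tau,s)$ away from its poles, and is asymptotic to its constant term:
$$E_r(\tau,s;\varphi)=\varphi(0)\,v^{(s+1-r)/2}+C_r(s;\varphi)\,v^{(1-s-r)/2}+o(1)\qquad(v\to\infty).\tag{1.7}$$
This holds uniformly in $u$, and uniformly for $s$ in compact sets free of poles.

Fix $z_0\in D$, and regard $\vartheta$ as a function of $g\in O(V)(\mathbb A)$ by setting $(z,h)=(g_\infty z_0,g_f)$ in (1.3).

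**Theorem 1.2** (Siegel–Weil formula). *Suppose that the Witt index of $V$ is less than $n$. Then $\vartheta(\tau;\varphi)$ is integrable over $O(V)(\mathbb Q)\backslash O(V)(\mathbb A)$, and $E_\ell(\tau,s;\varphi)$ is holomorphic at $s_0$. The integral with respect to the invariant probability measure equals $E_\ell(\tau,s_0;\varphi)$.*

This is due to Weil [16] for $n\ge3$, to Kudla and Rallis [11] for $n=2$, and to Sweet [15] for $n=1$; see also [7]. The following lemma is proved in section 5.

**Lemma 1.3.** *If $\varphi$ is $K$-invariant, then $\vartheta(\tau;\varphi)$ is integrable on $X$, and the integral in Theorem 1.2 equals $\mathrm{Av}(\vartheta(\tau;\varphi))$.*

## §2. Averages of Fourier coefficients

Theorem I and the existence of $\kappa_\varphi(m)$ are linear in $\varphi$, and the $\varphi_\mu$ are nonnegative. So from now on we take $\varphi\ge0$, and we put
$$I_\varphi(m,v)=\mathrm{Av}\big(\theta_\varphi(m,v)\big).$$
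The series $\vartheta(iv;\varphi)$ has nonnegative terms and dominates $\vartheta(u+iv;\varphi)$ term by term. We may therefore average (1.4) termwise. Theorem 1.2 and Lemma 1.3 give
$$E_\ell(\tau,s_0;\varphi)=\mathrm{Av}\big(\vartheta(\tau;\varphi)\big)=v\,\varphi(0)+v\sum_mI_\varphi(m,v)\,q^m.\tag{2.1}$$
In particular, $I_\varphi(m,v)$ is finite and smooth in $v$.

**Lemma 2.1.** *Both $I_\varphi(m,v)$ and $v\,\partial_vI_\varphi(m,v)$ tend to $0$ as $v\to\infty$.*

*Proof.* For $x\ne0$ we have $R(x,z)>0$ for almost all $z$, so the first claim follows by dominated convergence. By (1.3), the function $I=I_\varphi(m,\cdot)$ is nonnegative, nonincreasing and convex. Hence $0\le-vI'(v)\le2I(v/2)$. ∎

The Maass operators $\mathbf L=-2iv^2\partial_{\bar\tau}$ and $\mathbf R=2i\partial_\tau+\ell/v$ intertwine the slash actions of weights $\ell$ and $\ell+2$. They satisfy $\mathbf Lv^\alpha=\alpha v^{\alpha+1}$ and $\mathbf Rv^\alpha=(\alpha+\ell)v^{\alpha-1}$. Applying them to (1.6) gives
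$$\mathbf LE=\tfrac12(s-s_0)\,E_\ell,\qquad \mathbf RE_\ell=\tfrac12(s+s_0)\,E.$$
The second relation shows that $E$ is holomorphic at $s_0$. Writing $E'=\partial_sE$, we obtain
$$\mathbf LE(s_0)=0,\qquad 2\,\mathbf LE'(s_0)=E_\ell(s_0),\qquad \mathbf RE_\ell(s_0)=s_0\,E(s_0).\tag{2.2}$$
By the first identity, the $a_\varphi(m)$ do not depend on $v$. By (2.1), the other two say that
$$2v\,\partial_vb_\varphi(m,v)=I_\varphi(m,v)+\delta_{m,0}\,\varphi(0),\tag{2.3}$$
$$v\,\partial_vI_\varphi(m,v)+(s_0-4\pi mv)\,I_\varphi(m,v)=s_0\,a_\varphi(m)\qquad(m\ne0).\tag{2.4}$$

**Proposition 2.2.** (i) *We have $a_\varphi(m)=0$ for $m<0$, $a_\varphi(0)=\varphi(0)$, and*
$$a_\varphi(m)=-\frac{8\pi m}n\,\lim_{v\to\infty}v\,I_\varphi(m,v)\qquad\text{for } m>0.$$
(ii) *For $m>0$ the limit $\kappa_\varphi(m)$ exists. Moreover,*
$$\frac12\int_1^\infty I_\varphi(m,v)\,\frac{dv}v=\begin{cases}\kappa_\varphi(m)-b_\varphi(m,1)&\text{if } m>0,\\[2pt]-\,b_\varphi(m,1)&\text{if } m\le0.\end{cases}$$

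*Proof.* Let $m>0$. The formula in (i) follows from (2.4) and Lemma 2.1. It shows that $I_\varphi(m,v)=O(1/v)$, and integrating (2.3) gives (ii).

Now let $m\le0$. By (1.7), the difference $E(\tau,s;\varphi)-\varphi(0)v^{(s-s_0)/2}$ tends to $0$ as $v\to\infty$, uniformly in $u$ and for $s$ on a small circle about $s_0$. By Cauchy's formula, both
$$E(\tau,s_0;\varphi)-\varphi(0)\qquad\text{and}\qquad E'(\tau,s_0;\varphi)-\tfrac12\varphi(0)\log v$$
tend to $0$ uniformly in $u$. Take $m$-th Fourier coefficients and note that $|q^m|\ge1$. We get
$$a_\varphi(m)=\delta_{m,0}\,\varphi(0),\qquad b_\varphi(m,v)-\tfrac12\delta_{m,0}\,\varphi(0)\log v\longrightarrow0.$$
Integrating (2.3) again gives (ii). ∎

## §3. The average of the regularized integral

We abbreviate the subscript $\varphi_\mu$ to $\mu$. Let $F$ be a smooth function of weight $2$ for $\mathrm{SL}_2(\mathbb Z)$. The form $F\,d\tau$ is invariant, and $d(F\,d\tau)=-\mathbf LF\cdot v^{-2}\,du\wedge dv$. All sides of $\mathcal F_1$ except the top cancel in pairs, so Stokes' theorem gives
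$$\int_{\mathcal F_1}\mathbf LF\ \frac{du\,dv}{v^2}=\int_{-1/2}^{1/2}F(u+i)\,du.\tag{3.1}$$
This is the device of [1, §9] and [10, §2], used here at a fixed height.

First take $F=\sum_\mu f_\mu\,E(\tau,s_0;\varphi_\mu)$. Then $\mathbf LF=0$, and Proposition 2.2(i) yields
$$c_0(0)+\sum_\mu\sum_{m>0}c_\mu(-m)\,a_\mu(m)=0.\tag{3.2}$$

Next take $F=\sum_\mu f_\mu\,E'(\tau,s_0;\varphi_\mu)$, and consider the function on $X$ given by
$$\Phi_1=\int_{\mathcal F_1}\sum_\mu f_\mu(\tau)\,\vartheta(\tau;\varphi_\mu)\,\frac{du\,dv}{v^2}.$$
The set $\mathcal F_1$ is compact, and $|\vartheta(\tau;\varphi_\mu)|\le\vartheta(iv;\varphi_\mu)$, whose average is continuous in $v$. So Fubini's theorem applies on $\mathcal F_1\times X$. By (2.1), (2.2) and (3.1),
$$\mathrm{Av}(\Phi_1)=2\int_{\mathcal F_1}\mathbf LF\ \frac{du\,dv}{v^2}=2\sum_{\mu,m}c_\mu(-m)\,b_\mu(m,1).\tag{3.3}$$
*This series converges absolutely.* Indeed, $c_\mu(-m)e^{2\pi m}$ and $b_\mu(m,1)e^{-2\pi m}$ are the Fourier coefficients of continuous periodic functions on the line $v=1$, so both sequences are square summable.

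For the part of (1.5) above $v=1$, introduce the functions
$$\xi_\mu(m)=\int_1^\infty\theta_\mu(m,v)\,\frac{dv}v\ :\ X\longrightarrow[0,\infty].$$
By Tonelli's theorem, $\frac12\mathrm{Av}(\xi_\mu(m))$ is the quantity computed in Proposition 2.2(ii).

**Proposition 3.1.** *Almost everywhere on $X$,*
$$\Phi(f)=\Phi_1+\sum_{\mu,m}c_\mu(-m)\,\xi_\mu(m),$$
*and the series converges absolutely in $L^1(X)$.*

*Proof.* By Proposition 2.2(ii),
$$\frac12\sum_{\mu,m}|c_\mu(-m)|\,\mathrm{Av}(\xi_\mu(m))\le\sum_{\mu,m}|c_\mu(-m)\,b_\mu(m,1)|+\sum_{\mu,\,m>0}|c_\mu(-m)\,\kappa_\mu(m)|.$$
We have just seen that the first sum on the right converges, and the second has finitely many nonzero terms. Since $\xi_\mu(m)\ge0$, this proves convergence in $L^1$. It also shows that $\sum|c_\mu(-m)|\,\xi_\mu(m)$ is finite at almost every point.

Fix such a point. In the region $v\ge1$ of (1.5), integrate first over $u$. For $\mathrm{Re}\,\sigma>0$, the contribution of this region tends, as $T\to\infty$, to
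$$\frac{c_0(0)}\sigma+\int_1^\infty\sum_{\mu,m}c_\mu(-m)\,\theta_\mu(m,v)\,v^{-\sigma}\,\frac{dv}v.$$
The first term contributes nothing to the constant Laurent coefficient. By dominated convergence, the second is holomorphic for $\mathrm{Re}\,\sigma>0$ and tends to $\sum c_\mu(-m)\,\xi_\mu(m)$ as $\sigma\to0^+$. The integral over $\mathcal F_1$ is entire in $\sigma$, with value $\Phi_1$ at $0$. ∎

Now average the identity of Proposition 3.1, using (3.3) and Proposition 2.2(ii). The terms $b_\mu(m,1)$ cancel, and we obtain the following.

**Theorem 3.2.** *The function $\Phi(f)$ is integrable on $X$, and*
$$\mathrm{Av}(\Phi(f))=2\sum_\mu\sum_{m>0}c_\mu(-m)\,\kappa_\mu(m).$$

By Theorem 1.1, $-\log\|\Psi(f)\|^2=\frac12\Phi(f)+\frac12c_0(0)\,C_0$ almost everywhere. This proves (0.6).

## §4. Degrees of the special divisors

It remains to evaluate the limit in Proposition 2.2(i) geometrically.

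**Lemma 4.1.** *There is a continuous positive function $J$ on $[0,1)$, with $J(0)=n/2\pi$, that has the following property. Put*
$$t(y)=\int_{\lambda\in\mathbb R^2,\ |\lambda|<1}\exp\Big(-4\pi y\,\frac{|\lambda|^2}{1-|\lambda|^2}\Big)\,J(|\lambda|)\,d\lambda.$$
*Then, for every $j$ and every $x\in V(\mathbb Q)$ with $Q(x)=m>0$,*
$$\int_{\Gamma_{j,x}\backslash D^+}e^{-2\pi vR(x,z)}\,\omega^n=t(mv)\int_{\Gamma_{j,x}\backslash D_x^+}\omega^{n-1}.$$

*Proof.* Let $e=x/\sqrt{2m}$, so that $(e,e)=1$. The orthogonal projection of a plane $z\in D^+$ to $x^\perp$ is a plane $z'\in D_x^+$. Thus $z$ is the graph $\{y+\lambda(y)e:y\in z'\}$ of a linear form $\lambda$ on $z'$. Give $z'$ the Euclidean norm $|y|^2=-(y,y)$. The graph of $\lambda$ is negative exactly when $|\lambda|<1$, so $D^+$ is a bundle of unit discs over $D^+_x$. In these terms,
$$R(x,z)=\max_{0\ne y\in z}\frac{(x,y)^2}{-(y,y)}=\max_{0\ne y\in z'}\frac{2m\,\lambda(y)^2}{|y|^2-\lambda(y)^2}=\frac{2m\,|\lambda|^2}{1-|\lambda|^2}.$$

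The identity component of $SO(x^\perp)(\mathbb R)$ is transitive on the base, and the stabilizer of $z'$ rotates the fibre. Hence, as measures, $\omega^n=J(|\lambda|)\,d\lambda\cdot\omega^{n-1}$ for a continuous positive function $J$. This function does not depend on $x$, since all positive lines are conjugate under $SO(V)(\mathbb R)$. Integrating over the discs above a fundamental domain for $\Gamma_{j,x}$ in $D_x^+$ gives the formula.

To find $J(0)$, represent $z'$ by $w_0=y_1-iy_2$, where $y_1,y_2$ is an orthonormal basis of $z'$. Nearby points are represented by
$$w=w_0+\zeta+\tfrac14(\zeta,\zeta)\,\bar w_0,\qquad \zeta\in z'^\perp\otimes\mathbb C,$$
and $\|w\|^2=1-\frac12|\zeta|^2+O(|\zeta|^4)$. By (1.1), the value of $\omega$ at $z'$ is $\frac1{2\pi}$ times the Euclidean Kähler form in $\zeta$. The base is given by $(\zeta,e)=0$. The fibre is given to first order by $\zeta=\lambda(w_0)e$, and $|\lambda(w_0)|=|\lambda|$. Therefore $\omega^n=n\cdot\frac{d\lambda}{2\pi}\cdot\omega^{n-1}$ at $z'$. ∎

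*Proof of Theorem I.* By Proposition 2.2(i), only the coefficients with $m>0$ remain. Unfold the nonnegative series (1.3) on each component of $X$. Lemma 4.1 and (1.2) give
$$I_\varphi(m,v)=-\frac{\deg Z(m,\varphi)}{\mathrm{vol}(X)}\;t(mv),\tag{4.1}$$
where the sign comes from $\Omega=-\omega$.

If $Z(m,\varphi)=0$, then $I_\varphi(m,v)=0$, and so $a_\varphi(m)=0$. Otherwise the finiteness of the left side of (4.1) shows that $\deg Z(m,\varphi)$ is finite and that $t(y)<\infty$ for all $y>0$. Consequently, for each $\varepsilon>0$, the part of $t(y)$ with $|\lambda|\ge\varepsilon$ decays exponentially as $y\to\infty$. Rescaling $\lambda$ by $\sqrt y$ in the remaining part, we find
$$\lim_{y\to\infty}y\,t(y)=J(0)\int_{\mathbb R^2}e^{-4\pi|\lambda|^2}\,d\lambda=\frac n{8\pi}.$$
Now (4.1) and Proposition 2.2(i) give $a_\varphi(m)=\deg Z(m,\varphi)/\mathrm{vol}(X)$. ∎

Substituting these values in (3.2) gives (0.5), the last assertion of Theorem II.

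## §5. On the Siegel–Weil formula

Lemma 1.3 amounts to replacing $O(V)$ by $G=SO(V)$. In [10] this is deduced from the local theta correspondence. It is enough to observe that every vector is fixed by a reflection.

*Proof of Lemma 1.3.* Let $dg$ be the invariant probability measure on $[G]=G(\mathbb Q)\backslash G(\mathbb A)$. For a continuous function $\phi\ge0$ on $V(\mathbb A)$, put
$$\nu(\phi)=\int_{[G]}\sum_{x\in V(\mathbb Q)}\phi(g^{-1}x)\,dg\ \in[0,\infty].$$
We claim that $\nu$ is invariant under $O(V)(\mathbb A)$.

The stabilizer $G_x$ is a special orthogonal group, or the semidirect product of one with its standard representation. So $G_x(\mathbb A)$ is unimodular, and the orbit $G(\mathbb Q)x$ contributes to $\nu(\phi)$ a fixed multiple of
$$\int_{G_x(\mathbb A)\backslash G(\mathbb A)}\phi(g^{-1}x)\,dg.\tag{5.1}$$
Since $\dim V\ge3$, there is a rational reflection $\rho$ fixing $x$. The group $O(V)(\mathbb A)$ is generated by $G(\mathbb A)$ and the elements $c$ whose local components all lie in $\{1,\rho\}$. For such $c$ we have $\phi(cg^{-1}x)=\phi((cgc)^{-1}x)$. The involution $g\mapsto cgc$ multiplies the invariant measure in (5.1) by a positive constant with square $1$, and hence preserves it. This proves the claim.

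The corresponding integral over $O(V)(\mathbb Q)\backslash O(V)(\mathbb A)$ is an average of the values of $\nu$ on translates of $\phi$, so it equals $\nu(\phi)$. The same then holds for complex $\phi$ with $\nu(|\phi|)<\infty$. We apply this to
$$\phi(x)=v\,q^{Q(x_\infty)}\,e^{-2\pi vR(x_\infty,z_0)}\,\varphi(x_f).$$
Here $\nu(|\phi|)$ is finite by Theorem 1.2 for $iv$ and $|\varphi|$.

Finally, $H\to G$ is surjective on $\mathbb Q$-points and on $\mathbb A_f$-points, by Hilbert's Theorem 90. Its kernel on $\mathbb A_f$-points is $\mathbb Q^\times\hat{\mathbb Z}^\times$. Thus $g\mapsto(g_\infty z_0,g_f)$ identifies $X$ with the quotient of $[G]$ by a compact group. The image of $dg$ is a probability measure, induced on all components by one invariant measure on $D$. It is therefore $\Omega^n/\mathrm{vol}(X)$, and $\nu(\phi)=\mathrm{Av}(\vartheta(\tau;\varphi))$. ∎

This completes the proofs of Theorems I and II.

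**Remark 5.1.** For $n\ge3$, only the integrability statement of Theorem 1.2 has to be quoted. The identity then follows by the function-theoretic method of Maass and Siegel (cf. [14]).

Put $\Theta=\mathrm{Av}(\vartheta)$. For fixed $\varphi\geq 0$ and $m$, the terms of $\nu$ with $Q(x)=m$ and $x\neq0$ define a locally finite $G(\mathbb R)$-invariant measure on the real quadric $\{Q=m\}\setminus\{0\}$. It must be a multiple of $dx/dQ$. In the variable $r=\frac12R(x,z_0)$, this gives
$$I_\varphi(m,v)=\alpha\int_{\max(0,-m)}^\infty e^{-4\pi vr}\,(r+m)^{s_0-1}\,dr,$$
with $\alpha$ independent of $v$. Integration by parts shows that the left side of (2.4) equals $-\alpha\max(m,0)^{s_0}$, for every $m$. Hence $\mathbf R\Theta$ is a holomorphic modular form with constant term $s_0\delta$.

Since $s_0>1$, the series (1.6) converge at $s_0$, and $\mathbf RE_\ell(s_0)=s_0E(s_0)$ is also holomorphic with constant term $s_0\delta$. So $\Delta=\Theta-E_\ell(s_0)$ is $O(v)$ at the cusp, and $\mathbf R\Delta$ is a cusp form. Its Petersson norm satisfies
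$$\langle\mathbf R\Delta,\mathbf R\Delta\rangle=-\langle\Delta,\mathbf L\mathbf R\Delta\rangle=0.$$
Thus $\mathbf R\Delta=0$, which means that $v^\ell\bar\Delta$ is a holomorphic modular form of weight $-\ell<0$. Therefore $\Delta=0$.
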